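# The critical continuity of curvature in Yau's isometric embedding problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yau asked whether a complete Riemannian $n$-manifold with bounded Ricci curvature and positive injectivity radius embeds isometrically in a Euclidean space with bounded mean curvature. Cheng has recently shown that it need not. We determine for which $\gamma$ the answer becomes positive if the Ricci curvature has modulus of continuity $|\log t|^{-\gamma}$. For $n\ge4$ this happens if and only if $\gamma>1$. For surfaces it happens if and only if $\gamma>1/2$, which is well below the Dini condition. The existence proof for surfaces is a quadratic iteration scheme in which the right inverse and the norms are chosen anew at every point and at every scale.

*MSC2020:* 53C42, 53C21, 35J96, 42B15.

**Contents.** 1. Introduction. 2. The square-root cost of many scales: an informal explanation. 3. Application to Yau's problem. 4. Functional setting. 5. Proof of Theorem 3.3. 6. Analysis of the Gauss equation with frozen coefficients. 7. The iteration. 8. Proof of Theorem 3.4. Appendix A. Günther's lemma in a Besov space. Appendix B. A multiplier estimate.

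## 1. Introduction

This paper concerns the intrinsic regularity needed to embed a Riemannian manifold isometrically with bounded extrinsic curvature. Nash's theorem [15] gives no such bound on a noncompact manifold. In Problem 52 of [20], Yau asked whether completeness, bounded Ricci curvature and positive injectivity radius suffice for an isometric embedding with bounded mean curvature.

If the curvature and all its covariant derivatives are bounded, Petrunin [16] constructs uniformly smooth isometric immersions. On the other hand, Cheng [7, 8] has recently given counterexamples to Yau's statement, even with bounded sectional curvature. This leaves the problem of locating the regularity at which the answer changes. We solve it, in the scale of moduli of continuity $|\log t|^{-\gamma}$, in every dimension except three.

Theorem 3.3, proved in Section 5, shows that $\gamma>1$ is sufficient in all dimensions and necessary in dimensions $n\ge4$. This is the Dini threshold, which one expects from elliptic regularity.

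Our main result is Theorem 3.4, proved in Sections 6–8: for surfaces the threshold is $\gamma=1/2$. When $1/2<\gamma\le1$ the metric need not have bounded second derivatives in harmonic coordinates. The natural perturbation argument then produces corrections whose Hessians are not summable over the scales. We choose the corrections so that their sum stays bounded nevertheless. Section 2 describes the mechanism.

Several ingredients come from earlier work.

- The data and the previous error enter the iteration one frequency block at a time, as in Hörmander [11].
- The quadratic error is measured in non-isotropic norms rescaled to the linearized problem, and then it imposes no further restriction on the size of the data. This phenomenon was pointed out, for other equations, by Baldi and Haus [4].
- Gaining a square root by making each increment tangent to a level set goes back to Uchiyama [19]. Tao [18] combined such a gain with a Nash–Moser scheme.
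- The spirals that we use are those of Nash [14], applied to second derivatives as in Gromov [9].
- Controlling a maximizer in the local norm of a convex penalty is a device of online optimization [1].

What is new is the way these are made to work for the Gauss equation, through the geometry of positive binary quartics in Section 6.

## 2. The square-root cost of many scales: an informal explanation

Nothing in this section is used in the proofs. For surfaces, the problem reduces to solving
$$\operatorname{Det}v:=\partial_{11}v\cdot\partial_{22}v-|\partial_{12}v|^2=k,\qquad v:\mathbb R^2\to\mathbb R^q,$$
with $D^2v$ bounded. Suppose that $|k|\le\varepsilon$ and that $k$ involves $J$ scales. We ignore logarithms of $J$.

The linearized equation can be solved as long as the Gram tensor $G=(\partial_{ij}v\cdot\partial_{kl}v)$ is nondegenerate. Each scale changes $G$ by $O(\varepsilon)$. The direct argument therefore requires $J\varepsilon\ll1$, which corresponds to $\gamma>1$.

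To do better, note that a fine spiral adds a positive multiple of $\xi^{\otimes4}$ to $G$ without changing $\operatorname{Det}v$. So it is enough to bound $G$ from above, that is, to bound its pairings $\langle\nu,G\rangle$ with nonnegative quartic forms $\nu(\xi)$.

At each frequency $\xi$ the linearized equation has two free parameters. They can be used to keep the most dangerous pairing fixed, unless $\nu(\xi)=0$. In that case the change is forced, but it equals $\frac13\sqrt{I(\nu)}$ times the change of $\operatorname{Det}v$, where $I$ is the quadratic invariant of $\nu$. These forced changes essentially telescope.

The price is that the right inverse becomes large when $\nu$ approaches a fourth power. If we restrict to $\nu\ge\eta^2$ on the unit circle, its norm is $O(1/\eta)$. Both the stability of the inverse and the smallness of the quadratic error then require $\varepsilon\ll\eta$, while each scale costs $O(\varepsilon\eta)$. With $\eta=J^{-1/2}$ the condition becomes $\varepsilon\ll J^{-1/2}$, which corresponds to $\gamma>1/2$.

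## 3. Application to Yau's problem

For $\gamma>0$ let $\omega_\gamma(t):=(\log(e+1/t))^{-\gamma}$. We denote by $\mathcal M(n,\gamma)$ the class of manifolds satisfying the following conditions.

**Assumption 3.1.** $(M,g)$ is a smooth, connected, complete Riemannian $n$-manifold such that

(i) its injectivity radius is at least some $\iota>0$;

(ii) its Ricci tensor is bounded;

(iii) $|\mathrm{Ric}_x-\mathrm{Ric}_y|\le C\omega_\gamma(d(x,y))$ for $d(x,y)<\iota$, the tensors being compared by parallel transport along the minimizing geodesic.

Yau's hypotheses are (i) and (ii). The known negative answer is the following.

**Theorem 3.2** (Cheng [7]). *For every $n\ge2$ there is a smooth complete metric on $\mathbb R^n$, with bounded curvature tensor and positive injectivity radius, that has no $C^2$ isometric immersion with bounded mean curvature into any Euclidean space.*

Our first theorem treats general dimension.

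**Theorem 3.3.** (i) *(Existence) Let $n\ge2$ and $\gamma>1$. Every manifold in $\mathcal M(n,\gamma)$ has a smooth isometric embedding into $\mathbb R^q$, $q=q(n)$, with bounded second fundamental form.*

(ii) *(Sharpness) For every $n\ge4$, some manifold in $\mathcal M(n,1)$ has no $C^2$ isometric immersion with bounded mean curvature into any Euclidean space.*

For surfaces, half of that exponent is enough.

**Theorem 3.4.** (i) *(Existence) Let $\gamma>1/2$. Every surface in $\mathcal M(2,\gamma)$ has a smooth isometric embedding into $\mathbb R^q$, $q=q(\gamma)$, with bounded second fundamental form.*

(ii) *(Sharpness) For every $n\ge2$, some manifold in $\mathcal M(n,1/2)$ has no $C^2$ isometric immersion with bounded mean curvature into any Euclidean space.*

**Remark 3.5** (*Comparison with earlier results*). The existence statements replace the bounds on all derivatives in [16] by a logarithmic modulus for the Ricci tensor alone. The perturbation theorems of Jacobowitz [12] and Günther [10] concern $C^{2,\alpha}$ metrics, which correspond to Hölder curvature. Theorem 3.3(i) is an endpoint version of Günther's argument, whereas Theorem 3.4(i) needs a different construction.

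Theorem 3.3(ii) quantifies the obstruction of [8], namely unbounded Weyl curvature. Theorem 3.4(ii), like [7], rests on the failure of Lipschitz solvability for Jacobian equations. That failure was discovered by Burago–Kleiner [5] and McMullen [13], and extended to sums of Jacobians by Takáč [17]. We give a direct proof with the exact exponent.

**Remark 3.6** (*Dimension three*). For $n=3$ the answer is positive if $\gamma>1$ and negative if $\gamma\le1/2$. We do not settle the range in between.

## 4. Functional setting

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. For functions on a subset of $\mathbb R^n$ set
$$\|f\|_{(\gamma)}:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega_\gamma(|x-y|)}.$$
This is an algebra norm, dominated by every Hölder norm.

The *spectrum* of a function is the support of its Fourier transform. Let $\mathsf S_\mu$ be a smooth radial Fourier cutoff, equal to $1$ for $|\xi|\le\mu$ and to $0$ for $|\xi|\ge2\mu$. It is uniformly bounded on $L^\infty$, and
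$$\|f-\mathsf S_\mu f\|_\infty\lesssim\min\{\omega_\gamma(1/\mu)\|f\|_{(\gamma)},\ \mu^{-1}\|\nabla f\|_\infty\}.\tag{4.1}$$

Let $B^s:=B^s_{\infty,1}(\mathbb R^n)$, with norm $\sum_j2^{js}\|\Delta_jf\|_\infty$, where $\Delta_j$ are the Littlewood–Paley projections. We use the following standard facts [3]: $C^{2,1/2}\subset B^2\subset C^2$; multiplication by $C^{0,1/2}$ functions is bounded on $B^0$; and $(1-\Delta)^{-1}$ maps $B^0$ to $B^2$. By (4.1),
$$\|f\|_{B^0}\lesssim\|f\|_{(\gamma)}\qquad\text{if }\gamma>1.\tag{4.2}$$

**The Gauss equation.** For a $C^2$ isometric immersion $u$ of a smooth metric, let $\mathrm{II}=\nabla^2u$ and $H=\operatorname{tr}\mathrm{II}$. The Gauss equation holds at this regularity, by mollification. It gives
$$|\mathrm{II}|^2=|H|^2-\mathrm{Scal},\qquad|\mathrm{Rm}|\lesssim|\mathrm{II}|^2.\tag{4.3}$$
In two variables put $\mathcal Lh:=-\frac12(\partial_{22}h_{11}-2\partial_{12}h_{12}+\partial_{11}h_{22})$. Then
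$$\mathcal L(dv\cdot dv)=\operatorname{Det}v,\qquad K_g\det g=\mathcal Lg+Q(g,\partial g),\tag{4.4}$$
with $Q$ smooth. The first identity holds in distributions for $v\in C^2$.

**Charts.** Anderson [2] proved that a bound on $|\mathrm{Ric}|$ and a lower bound on the injectivity radius give harmonic coordinates on balls of uniform size, with uniform $C^{1,\alpha}$ bounds on the metric.

Let $(M,g)\in\mathcal M(n,\gamma)$ and $\varepsilon_0>0$. After multiplying $g$ by a large constant, every point is the centre of a harmonic chart onto the ball $B_4\subset\mathbb R^n$ in which
$$\|g-\mathrm{Id}\|_{C^{1,1/2}}+\|\mathrm{Ric}\|_{(\gamma)}\le\varepsilon_0.\tag{4.5}$$
The transition maps solve $g^{ij}\partial_{ij}y=0$. By Schauder estimates they are uniformly $C^{3,1/2}$ on the overlaps of the balls $B_3$.

We keep the charts centred at the points $a$ of a maximal $\frac12$-separated set. They split into a number, depending only on $n$, of *families* of pairwise disjoint charts. We fix smooth functions $\phi_a$, supported in $B_1$ and uniformly $C^{3,1/2}$, with $\sum\phi_a^2=1$.

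We also use that a complete manifold with bounded sectional curvature, whose unit balls have volume bounded below, has positive injectivity radius [6].

## 5. Proof of Theorem 3.3

**Existence.** Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and put $h=\chi(g-\mathrm{Id})$ in one of the charts. In harmonic coordinates $g^{ij}\partial_{ij}g=-2\mathrm{Ric}+Q'(g,\partial g)$, with $Q'$ quadratic in $\partial g$. Hence $\|h-g^{ij}\partial_{ij}h\|_{(\gamma)}\lesssim\varepsilon_0$. By (4.2) and (4.5),
$$\|h\|_{B^2}\lesssim\varepsilon_0+\varepsilon_0\|h\|_{B^2}.$$
The left side is finite because $h$ is smooth. Thus $\|h\|_{B^2}\lesssim\varepsilon_0$ if $\varepsilon_0$ is small.

Let $e$ be a smooth embedding of $M$ into the unit sphere $S^{2n+1}$, and let $\psi=(\sum c_a\phi_a^2)e$ with $c_a>0$. Since $e=\psi/|\psi|$, the map $\psi$ is an embedding. For small $\delta>0$, choose the $c_a$ so that $\|\psi\|_{C^4(B_3)}\le\delta$ in every chart, and set
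$$\tilde g:=g-d\psi\cdot d\psi-\delta^2\sum_ad\phi_a\otimes d\phi_a.$$
Then $\|\chi(\tilde g-\mathrm{Id})\|_{B^2}\lesssim\varepsilon_0+\delta^2$. Lemma A.1 gives smooth isometric immersions $U_a$ of $(B_1,\tilde g)$ into some $\mathbb R^m$, uniformly bounded in $C^2$.

Compose $U_a$ with the isometric immersion
$$y\mapsto\delta'\big(\cos(y_l/\delta'),\sin(y_l/\delta')\big)_{l\le m},\qquad\delta'=\delta/\sqrt m.$$
The resulting map $V_a$ has $|V_a|=\delta$, so
$$d(\phi_aV_a)\cdot d(\phi_aV_a)=\phi_a^2\tilde g+\delta^2d\phi_a\otimes d\phi_a.$$
Let $u$ have as components $\psi$ and, for each family, the sum of the $\phi_aV_a$ over that family. Then $u$ is an embedding, $du\cdot du=g$, and $\nabla^2u$ is bounded.

**Sharpness.** As $n\ge4$, there is a nonzero trace-free algebraic curvature tensor $W$. The tensor $P_{ij}=W_{ikjl}x^kx^l$ is harmonic, trace-free and divergence-free, and $x^iP_{ij}=0$.

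Let $\sigma$ be smooth and nondecreasing, with $\sigma=0$ on $(-\infty,1]$ and $\sigma=1$ on $[2,\infty)$. For integers $T\ge4$ put
$$\varphi_T(t)=\int_1^t\sigma(s)\big(1-\sigma(s/T)\big)\frac{ds}s,\qquad h_T=\varphi_T(-\log|x|)\,P.$$
Then $h_T\in C_c^\infty(B_1)$ is trace-free and divergence-free. Uniformly in $T$,
$$|D^mh_T|\lesssim|x|^{2-m}\log\frac1{|x|}\quad(m\le3),\qquad\Delta h_T=\big(\varphi_T''-(n+2)\varphi_T'\big)\frac P{|x|^2}.$$
Hence $|\Delta h_T|+|x||\nabla\Delta h_T|\lesssim\omega_1(|x|)$, and so $\|\Delta h_T\|_{(1)}\lesssim1$.

Set $g=\mathrm{Id}+c\sum_Th_T(\cdot-3Te_1)$, with $c>0$ small. Near $3Te_1$ its Ricci tensor is $-\frac c2\Delta h_T$ plus nonlinear terms, which are uniformly Lipschitz by the bounds above. Thus (ii) and (iii) of Assumption 3.1 hold.

The Christoffel symbols are bounded, so geodesics of a fixed small length are nearly straight. In particular they are not loops. Also $\int|\mathrm{Rm}|\,ds\lesssim1$ along them, because $|\mathrm{Rm}|$ grows at most logarithmically towards each centre. A Jacobi field $Y$ vanishing at both ends of a segment of length $\ell$ satisfies
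$$\max|Y|^2\le\ell\int|Y'|^2\le\ell\max|Y|^2\int|\mathrm{Rm}|.$$
So the conjugate radius is bounded below. By Klingenberg's lemma the injectivity radius is positive.

Finally, $|\mathrm{Rm}(3Te_1)|\simeq\varphi_T(\infty)\ge\log(T/2)$. By (4.3), no isometric immersion has bounded $H$. ∎

## 6. Analysis of the Gauss equation with frozen coefficients

In this section and the next, $J$ is a large parameter, and
$$L:=\log J,\qquad\eta:=J^{-1/2}.$$
Constants do not depend on $J$.

Let $\mathcal S$ be the Euclidean space of symmetric $2\times2$ matrices. For $A,A'\in\mathcal S^q$ define the symmetric operator on $\mathcal S$
$$A\circ A':=\tfrac12\sum_\alpha(A^\alpha\otimes A'^\alpha+A'^\alpha\otimes A^\alpha).$$
For a symmetric operator $\Gamma=(\Gamma_{ijkl})$ on $\mathcal S$, and a binary quartic $\mu$ with symmetric coefficients $\mu^{ijkl}$, put
$$\mathcal K(\Gamma):=\Gamma_{1122}-\Gamma_{1212},\qquad\langle\mu,\Gamma\rangle:=\sum\mu^{ijkl}\Gamma_{ijkl},\qquad T(\Gamma):=\langle|\xi|^4,\Gamma\rangle.$$
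The functional $\mathcal K$ and these pairings determine $\Gamma$. Moreover
$$\mathcal K(D^2v\circ D^2v)=\operatorname{Det}v,\qquad\mathcal K(\xi^{\otimes4})=0,\qquad\langle\mu,\xi^{\otimes4}\rangle=\mu(\xi).$$

From now on $|\xi|=1$ unless a spectrum is being described. Let $\tau=\xi^\perp$, and define $\mu_j=\mu_j(\xi)$ by $\mu(\xi+t\tau)=\sum_{j=0}^4\mu_jt^j$. The classical $SL_2$-invariant
$$I(\mu):=\mu_2^2-3\mu_1\mu_3+12\mu_0\mu_4$$
does not depend on $\xi$.

**Norms attached to a positive quartic.** Let $\mathcal C$ be the compact convex set of quartics $\nu$ that have mean $1$ on the unit circle and satisfy $\nu\ge\eta^2$ there. Write $\nu=Q_1Q_2$, where $Q_1,Q_2$ are positive quadratic forms with equal traces. These traces are $\simeq1$.

Put $N:=Q_1+Q_2$, and let $r^2$ be its smaller eigenvalue. We call orthonormal coordinates *adapted* if $N(e_1)=r^2$. In such coordinates $N(\xi)\simeq r^2+\xi_2^2$. Define
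$$\|\mu\|_\nu:=\max_\xi\frac{|\mu(\xi)|}{N(\xi)},\qquad\|\Gamma\|_\nu^*:=|\mathcal K(\Gamma)|+\max_{\|\mu\|_\nu\le1}\langle\mu,\Gamma\rangle,\qquad|A|_\nu:=|N^{1/2}AN^{1/2}|.$$
In adapted coordinates, evaluation at $\xi_2=0$ and $\xi_2\simeq r$ gives
$$\|\mu\|_\nu\simeq|\mu|+r^{-1}|\mu_1(e_1)|+r^{-2}|\mu_0(e_1)|.\tag{6.1}$$
Consequently
$$|\mu_1(\xi)|\lesssim N(\xi)^{1/2}\|\mu\|_\nu,\qquad\|\Gamma\|^*_\nu\lesssim|\Gamma|\lesssim r^{-2}\|\Gamma\|_\nu^*.\tag{6.2}$$

**Lemma 6.1.** *Let $\nu\in\mathcal C$, and put $\varrho:=\nu_0+\nu_2+\sqrt{I(\nu)}$.*

(i) *One has $|\nu_j|\lesssim N^{2-j/2}$, $\ \sqrt{I(\nu)}\simeq r^2\ge\eta$, and $\varrho\simeq N$.*

(ii) *If $\nu(\xi)=\eta^2$, then $N(\xi)\lesssim r^2$.*

(iii) *There is $c>0$ such that, if $\nu'\in\mathcal C$ and $\|\nu'-\nu\|_\nu\le cr^2$, then $|\sqrt{I(\nu')}-\sqrt{I(\nu)}|\lesssim\|\nu'-\nu\|_\nu$ and $N'\simeq N$. In particular the norms attached to $\nu$ and $\nu'$ are comparable.*

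*Proof.* (i) Write $Q_i(\xi+t\tau)=a_i+2b_it+c_it^2$. Then $a_i\le N(\xi)$, $c_i\lesssim1$ and $b_i^2\le a_ic_i$, which gives the bounds on $\nu_j$. Also $\eta^2\le\nu(e_1)\le r^4$ in adapted coordinates.

Let $m=a_1c_2+a_2c_1-2b_1b_2=\operatorname{tr}(Q_1\operatorname{cof}Q_2)$. Diagonalizing $Q_1,Q_2$ simultaneously gives
$$I(\nu)=m^2+12\det Q_1\det Q_2,\qquad\det N=m+\det Q_1+\det Q_2.$$
Since the traces are equal, $m\ge\det Q_i$. Hence $\sqrt{I(\nu)}\simeq m\simeq\det N\simeq r^2$.

Next, $\nu_2=a_1c_2+a_2c_1+4b_1b_2$ and $2|b_1b_2|\le a_1c_2+a_2c_1$. Therefore
$$\varrho\ge\nu_0+\nu_2+m\ge a_1a_2+a_1c_2+a_2c_1\gtrsim a_1+a_2=N(\xi).$$
The reverse bound follows from those already proved.

(ii) We may assume that $r$ is small. In adapted coordinates $Q_i(\xi)^{1/2}\ge c|\xi_2|-r$. Since $\nu(\xi)\le r^4$, one of the $Q_i(\xi)$ is at most $r^2$. Thus $|\xi_2|\lesssim r$.

(iii) By (i), with coefficients taken at $e_1$,
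$$dI(\nu)[\mu]=12\nu_4\mu_0+O(r|\mu_1|+r^2|\mu|).\tag{6.3}$$
For $\mu=\nu'-\nu$ this gives $|I(\nu')-I(\nu)|\lesssim r^2\|\mu\|_\nu+|\mu|^2$, and the first claim follows. Then $|\varrho'-\varrho|\lesssim\|\mu\|_\nu$, so $\varrho'\simeq\varrho$ if $c$ is small. ∎

**The linearized equation and the quadratic error.** Define
$$\ell_\nu(\Gamma):=\langle\nu,\Gamma\rangle-\tfrac13\sqrt{I(\nu)}\,\mathcal K(\Gamma).$$
In adapted coordinates, a component of $A\circ A'$ with $j$ indices equal to $2$ is $O(r^{j-4}|A|_\nu|A'|_\nu)$. By (6.1) and Lemma 6.1(i),
$$\|A\circ A'\|_\nu^*\lesssim\eta^{-1}|A|_\nu|A'|_\nu,\qquad|\ell_\nu(A\circ A')|\lesssim|A|_\nu|A'|_\nu.\tag{6.4}$$

**Lemma 6.2** (Right inverse). *Let $\nu\in\mathcal C$, and let $A\in\mathcal S^q$ satisfy $A\circ A\ge\mathrm{Id}$. Let $f$ be real and bounded, with spectrum in $\{\lambda\le|\xi|\le J^{C_0}\lambda\}$. There is a map $w$, linear in $f$, with spectrum contained in that of $f$ and values in the span of the vectors $A_{jk}\in\mathbb R^q$, such that $X:=2A\circ D^2w$ satisfies at every point*
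$$\mathcal K(X)=f,\qquad\ell_\nu(X)=0,\qquad\|X\|_\nu^*+|D^2w|_\nu\le C(C_0)L^2\|f\|_\infty.$$

*Proof.* Put
$$\beta_1=-\frac{3\nu_3}\varrho,\qquad\beta_0=\frac{12\nu_4-\nu_2+\sqrt{I(\nu)}}\varrho,$$
$$a(\xi)=\tau\otimes\tau+\tfrac13\beta_1(\xi\otimes\tau+\tau\otimes\xi)+\tfrac16\beta_0\,\xi\otimes\xi.$$
The symbol $a$ is real and even, and we extend it with homogeneity zero. Regard $A$ as a linear map $\mathbb R^q\to\mathcal S$, and let
$$w:=A^T(A\circ A)^{-1}\Delta^{-1}a(D)f.$$
Here $\|A^T(A\circ A)^{-1}\|\le1$.

Then $X=\mathsf x(D)f$, with $\mathsf x=a\otimes\xi^{\otimes2}+\xi^{\otimes2}\otimes a$. One computes
$$\mathcal K(\mathsf x)=a(\tau,\tau)=1,\qquad\langle\mu,\mathsf x\rangle=\tfrac13(\mu_2+\beta_1\mu_1+\beta_0\mu_0).$$
The definition of $I$ gives
$$(\nu_2-\sqrt I)\varrho=3\nu_1\nu_3-12\nu_0\nu_4+\nu_0(\nu_2-\sqrt I).$$
This says that $\langle\nu,\mathsf x\rangle=\frac13\sqrt{I(\nu)}$. Hence $\ell_\nu(X)=0$.

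By Lemma 6.1, $|\beta_1|\lesssim N^{-1/2}$ and $|\beta_0|\lesssim N^{-1}$. With (6.2), this shows that the symbols $\langle\mu,\mathsf x\rangle$, for $\|\mu\|_\nu\le1$, and the entries of $(N^{1/2}\xi)^{\otimes2}\otimes a$ are uniformly bounded.

These symbols are quotients of trigonometric polynomials of bounded degree. They therefore have boundedly many intervals of monotonicity, and uniformly bounded variation. As $\varrho\gtrsim\eta$, their second derivatives are $O(J^2)$. Lemma B.1 gives the estimate. ∎

**A potential.** The quartic $\nu$ will be selected by maximizing against the following penalty.

**Lemma 6.3.** *There is a smooth function $h$ on $\mathcal C$ with $|h|+|dh|\lesssim L$ and $d^2h(\nu)[\mu,\mu]\gtrsim\|\mu\|_\nu^2$.*

*Proof.* Let $\mathcal H(\nu)=\det D^2\nu$. This is a quartic whose five coefficients $\mathcal H_l$ are quadratic in $\nu$. Let $\varphi''(t)=(t^2+\eta^2)^{-1/2}$ and $\varphi(0)=\varphi'(0)=0$. Set
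$$h=C_1L|\nu|^2+I\log I+\sum_l\varphi(\mathcal H_l).$$
Since $|\log I|+|\varphi'(\mathcal H_l)|\lesssim L$, the first bound holds.

In adapted coordinates $\partial_{11}\nu=O(r^2)$ and $\partial_{12}\nu=O(r)$, so $|\mathcal H(\nu)|\lesssim r^2$. For $C_1$ large it follows that
$$d^2h[\mu,\mu]\gtrsim|\mu|^2+r^{-4}|dI[\mu]|^2+r^{-2}|d\mathcal H[\mu]|^2.$$
This suffices when $r$ is bounded below.

For small $r$ we have $\nu=\nu_4\xi_2^4+O(r)$ with $\nu_4\simeq1$, all coefficients being taken at $e_1$. Then
$$d\mathcal H[\mu]=12\nu_4\xi_2^2\partial_{11}\mu+O(r|\mu|),$$
so the right side above controls $r^{-2}\mu_1^2$. By (6.3), it then controls $r^{-4}\mu_0^2$ too. We conclude by (6.1). ∎

Let $\nu[\Gamma]$ be the unique maximizer of $\langle\nu,\Gamma\rangle-h(\nu)$ on $\mathcal C$, and put
$$\Psi(\Gamma):=\ell_\nu(\Gamma)-h(\nu),\qquad\nu=\nu[\Gamma].$$
We say that $\nu\in\mathcal C$ *touches* if $\nu(\xi)=\eta^2$ for some $\xi$.

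**Lemma 6.4.** *Let $\nu=\nu[\Gamma]$.*

(i) *If $\|E\|_\nu^*\le s\le c'\eta$, with $c'$ a small constant, then $\nu'=\nu[\Gamma+E]$ satisfies $\|\nu'-\nu\|_\nu\lesssim s$. Moreover, for all $E'$,*
$$|\Psi(\Gamma+E)-\Psi(\Gamma)-\ell_\nu(E)|\lesssim s\,(s+|\mathcal K(\Gamma)|),\qquad|\ell_{\nu'}(E')-\ell_\nu(E')|\lesssim s\|E'\|_\nu^*.$$

(ii) *Suppose that $|\Psi(\Gamma)|\lesssim L$ and $|\mathcal K(\Gamma)|\le1$. Then $|\Gamma|\lesssim L+\max\{0,-T(\Gamma)\}$. If $\nu$ does not touch, then $|T(\Gamma)|\lesssim L$.*

*Proof.* (i) Let $\mu=\nu'-\nu$. Adding the optimality conditions for $\nu$ and $\nu'$ gives
$$(dh(\nu')-dh(\nu))[\mu]\le\langle\mu,E\rangle\le s\|\mu\|_\nu.$$
By Lemmas 6.3 and 6.1(iii), the left side is $\gtrsim\|\mu\|_\nu\min\{\|\mu\|_\nu,cr^2\}$. Since $r^2\ge\eta$, we get $\|\mu\|_\nu\lesssim s$.

The maximum value changes by an amount between $\langle\nu,E\rangle$ and $\langle\nu',E\rangle$, and these differ by $O(s^2)$. Also $|\sqrt{I(\nu')}-\sqrt{I(\nu)}|\lesssim s$. Both estimates follow.

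(ii) The hypotheses imply $|\langle\nu,\Gamma\rangle|\lesssim L$, and $\langle\nu',\Gamma\rangle\le CL$ for all $\nu'\in\mathcal C$. The set $\mathcal C$ contains a fixed neighbourhood of $|\xi|^4$ in the hyperplane of quartics of mean $1$. Hence
$$T(\Gamma)+c|\langle\mu,\Gamma\rangle|\le CL$$
for all unit $\mu$ of mean zero. This gives the first claim.

If $\nu$ does not touch, it is an interior maximizer. Then $T(\Gamma)=\langle\nu,\Gamma\rangle+dh(\nu)[\,|\xi|^4-\nu\,]=O(L)$. ∎

## 7. The iteration

**Proposition 7.1.** *Let $0<\kappa<1/2$. There are $q_0,J_0$, depending only on $\kappa$, with the following property. Let $J\ge J_0$, and let $k$ be real, with $\|k\|_\infty\le1$ and spectrum in $\{2\le|\xi|\le e^J\}$. Then there is a smooth $v:\mathbb R^2\to\mathbb R^{q_0}$ with*
$$\|D^2v\|_\infty^2\le J^{1/2+2\kappa},\qquad\|v\|_{C^3}\le e^{2J},\qquad\|\operatorname{Det}v-k\|_\infty\le J^{-2}.$$

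*Proof.* Constants may depend on $\kappa$, and $J$ is large. Fix an even integer $P\ge4+40/\kappa$, and set
$$q_0=3P+18,\quad\varepsilon=J^{-1/2-\kappa},\quad\theta=J^{-\kappa/2},\quad\lambda_i=J^{20i},\quad S_i=\mathsf S_{\lambda_i}.$$
We replace $k$ by $\varepsilon k$, and multiply the resulting map by $\varepsilon^{-1/2}$ at the end.

Fix $\phi\in C_c^\infty((-1,1)^2)$ with $\sum_{b\in\mathbb Z^2}\phi(\cdot-b)^2=1$, and let $\phi_{j,b}(x)=\phi(J^{10}\lambda_jx-b)$. We call the support of $\phi_{j,b}$ a *patch of level $j$*, with centre $x_{j,b}=b/(J^{10}\lambda_j)$. It meets at most eight other patches of that level.

**Definition of the scheme.** Take pairwise nonparallel unit vectors $\zeta_1,\zeta_2,\zeta_3$. Using six of the coordinates, put
$$v_0=L\lambda_{-P}^{-2}\big(\cos(\lambda_{-P}\zeta_l\cdot x),\ \sin(\lambda_{-P}\zeta_l\cdot x)\big)_{l=1,2,3}.$$
Then $D^2v_0\circ D^2v_0=L^2G_*$, where $G_*=\sum\zeta_l^{\otimes4}$ is positive definite and $\mathcal K(G_*)=0$. For $i\le0$ let $v_i=v_0$ and $w_i=z_i=e_i=0$. We write
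$$\Gamma_i:=D^2v_i\circ D^2v_i-L^2G_*.$$

For $i\ge1$ we set $v_i=v_{i-1}+w_i+z_i$, where the *correction* $w_i$ and the *spiral* $z_i$ are defined as follows. Let
$$f_i:=(S_i-S_{i-1})k-(S_i-S_{i-P+1})e_{i-1}.\tag{7.1}$$
For $f$ with spectrum in $\{\lambda_{i-P+1}\le|\xi|\le2\lambda_i\}$, let $\mathcal W_{i,b}f$ be given by Lemma 6.2, with $A=D^2v_{i-P}$ and $\nu=\nu[\Gamma_{i-P}]$ evaluated at $x_{i-P,b}$. Put
$$\mathcal W_i:=\sum_b\phi_{i-P,b}^2\mathcal W_{i,b},\qquad w_i:=\mathcal W_if_i.$$
The *quadratic error* is
$$e_i:=\mathcal K(D^2w_i\circ D^2\tilde w_i),\qquad\tilde w_i:=w_i+2\sum_{i-P<l<i}w_l.$$

To define the spiral, consider $\nu=\nu[\Gamma_{i-1}(x_{i-1,b})]$. If it touches, let $\xi_b$ be a point where it does so, and let $t_b=L^3\varepsilon/\sqrt{I(\nu)}$. Otherwise let $t_b=0$, with $\xi_b$ arbitrary.

Choose successively orthonormal pairs $n_b,n_b'\in\mathbb R^{q_0}$ that are orthogonal to the pairs of the neighbouring patches and to the $3P$ vectors
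$$\partial_{jl}v_m(x_{i-1,b}),\qquad i-P\le m\le i-1.\tag{7.2}$$
This is possible because $q_0=3P+18$. Put
$$z_i:=\lambda_i^{-2}\sum_b\phi_{i-1,b}\sqrt{t_b}\,\big(n_b\cos(\lambda_i\xi_b\cdot x)+n_b'\sin(\lambda_i\xi_b\cdot x)\big).$$

We stop at $i_*=\lceil J/(20L)\rceil+P\le J$. We prove by induction that, everywhere on $\mathbb R^2$,

(a) $|e_i|\le\varepsilon$;

(b) $\|\Gamma_i-\Gamma_{i-1}\|^*_{\nu[\Gamma_{i-1}]}\le L^4\varepsilon$;

(c) $|\operatorname{Det}v_i-S_ik-e_i|\le iJ^{-8}$;

(d) $|\Psi(\Gamma_i)-\Psi(0)|\le i/J$;

(e) $T(\Gamma_i)\ge-L^{5/4}$.

These statements hold for $i=0$. They imply $|\mathcal K(\Gamma_i)|\lesssim\varepsilon$ and, by Lemma 6.4(ii), $|\Gamma_i|\lesssim L^{5/4}$. Thus
$$D^2v_i\circ D^2v_i\ge\mathrm{Id},\qquad|D^2v_i|\lesssim L,\tag{7.3}$$
so the scheme is well defined. Assume (a)–(e) for all indices less than $i$.

**Freezing the coefficients.** For $1\le l\le i$ we have $\|f_l\|_\infty\lesssim\varepsilon$. Since $\varepsilon/\eta=J^{-\kappa}$, Lemma 6.2 and Bernstein's inequalities give
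$$|D^mw_l|\lesssim\lambda_{l-P+1}^{m-2}\quad(m\le2),\qquad|D^3w_l|\lesssim\lambda_l,\qquad|D^mz_l|\lesssim\lambda_l^{m-2}\quad(m\le3).\tag{7.4}$$
In $D^2w_l$ and $D^2z_l$, the terms in which a derivative falls on a cutoff are $O(J^{-10})$.

Also $|D^3v_j|\lesssim L\lambda_j$ for $-P\le j<i$. Hence $D^2v_j$ and $\Gamma_j$ vary by $O(L^2J^{-10})$ on every patch of level at least $j$.

Fix a point $x$. Let $\nu=\nu[\Gamma_{i-1}(x)]$, and let $r$ be attached to $\nu$. Let $\nu'$ be any quartic used, on a patch containing $x$, to define $z_i$ or some $w_l$ with $i-P<l\le i$. Applying (b) and Lemma 6.4(i) at most $2P$ times, we get
$$\|\nu'-\nu\|_\nu\lesssim L^4\varepsilon\ll\eta,\qquad|\ell_{\nu'}(E)-\ell_\nu(E)|\lesssim L^4\varepsilon\|E\|_\nu^*.\tag{7.5}$$
So the norms attached to all these quartics are comparable. By Lemma 6.2, at $x$,
$$|D^2\mathcal W_if|_\nu\lesssim L^2\|f\|_\infty,\qquad|D^2\tilde w_i|_\nu\lesssim L^2\varepsilon.$$
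By (6.4),
$$\|\mathcal K(D^2\mathcal W_if\circ D^2\tilde w_i)\|_\infty\lesssim L^4J^{-\kappa}\|f\|_\infty.\tag{7.6}$$
In particular (a) holds.

**The increment of the Gram tensor.** By (7.2), the product $D^2v_{i-1}\circ D^2z_i$ is $O(J^{-9})$. The same holds for $D^2w_i\circ D^2z_l$ when $i-P<l\le i$. Indeed, each $\mathcal W_{i,b}f_i$ takes values in the span of the frozen second derivatives of $v_{i-P}$. By (7.2) and (7.3), the directions of $z_l$ are orthogonal to this span up to $O(J^{-9})$.

Expanding $D^2v_i\circ D^2v_i$, we therefore find
$$\Gamma_i-\Gamma_{i-1}=X+Y+Z+O(J^{-9}),\tag{7.7}$$
where
$$X=\sum_b\phi_{i-P,b}^2X_b,\qquad Y=D^2w_i\circ D^2\tilde w_i,\qquad Z=\sum_b\phi_{i-1,b}^2t_b\xi_b^{\otimes4},$$
and the $X_b$ are the tensors of Lemma 6.2.

By Lemma 6.2, (6.4) and Lemma 6.1(ii), respectively,
$$\|X\|_\nu^*\lesssim L^2\varepsilon,\qquad\|Y\|_\nu^*\lesssim\varepsilon,\qquad\|Z\|_\nu^*\lesssim L^3\varepsilon.\tag{7.8}$$
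This proves (b).

For the quartic $\nu'$ of the corresponding patch, we have $\ell_{\nu'}(X_b)=0$ and $\ell_{\nu'}(t_b\xi_b^{\otimes4})=t_b\eta^2\lesssim L^3\varepsilon\eta$. Also $|\ell_\nu(Y)|\lesssim L^4\varepsilon^2$ by (6.4). With (7.5), (7.8) and Lemma 6.4(i), this gives
$$|\Psi(\Gamma_i)-\Psi(\Gamma_{i-1})|\lesssim L^8\varepsilon\eta=L^8J^{-1-\kappa}.$$
This proves (d).

By (b) and (6.2), $|T(\Gamma_i-\Gamma_{i-1})|\le1$. So (e) needs proof only when $T(\Gamma_{i-1}(x))<-L^{5/4}+1$. In that case $T(\Gamma_{i-1})<-L^{5/4}+2$ at the centre of every patch of level $i-1$ containing $x$. By Lemma 6.4(ii), all the corresponding quartics touch. Hence
$$T(Z)\gtrsim L^3\varepsilon r^{-2},\qquad\text{while}\qquad|T(X+Y)|\lesssim L^2\varepsilon r^{-2}.$$
Thus $T(\Gamma_i)\ge T(\Gamma_{i-1})$ at $x$, which proves (e).

**Low frequencies of the error.** For $l\le i$ put $m_l(j):=\|S_{l-j}e_l\|_\infty\le1$. We claim that, for $j\ge3$,
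$$m_l(j)\le\theta\,m_{l-1}(j-2)+CJ^{-20}.\tag{7.9}$$
Split $f_l=f'+f''$, with $f'=S_{l-j+1}f_l$. By (7.1), $\|f'\|_\infty\lesssim m_{l-1}(j-2)$. By (7.6), $f'$ contributes at most the first term in (7.9).

The spectrum of $f''$ lies in $\{|\xi|\ge\lambda_{l-j+1}\}$, so $w''=\mathcal W_lf''$ satisfies $|\nabla w''|\lesssim\lambda_{l-j+1}^{-1}$. Moreover
$$\mathcal K(D^2w''\circ D^2\tilde w_l)=\tfrac12\sum_\alpha\operatorname{div}\big((\operatorname{cof}D^2\tilde w_l^\alpha)\nabla w''^\alpha\big).$$
Thus $f''$ contributes $O(\lambda_{l-j}/\lambda_{l-j+1})=O(J^{-20})$. This proves (7.9).

Iterating (7.9) $(P-4)/2$ times gives
$$\|S_{i-P+1}e_{i-1}\|_\infty=m_{i-1}(P-2)\lesssim J^{-10}.$$
Also $\|e_{i-1}-S_ie_{i-1}\|_\infty\lesssim J^{-20}$, by (4.1) and (7.4). Applying $\mathcal K$ to (7.7), we obtain
$$\operatorname{Det}v_i-\operatorname{Det}v_{i-1}=f_i+e_i+O(J^{-9})=(S_i-S_{i-1})k+e_i-e_{i-1}+O(J^{-9}).$$
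This proves (c) and completes the induction.

**Conclusion.** For $i\ge i_*-P$ we have $S_ik=k$. During the last $P$ steps, (7.1) and (7.6) therefore give $\|e_i\|_\infty\le\theta\|e_{i-1}\|_\infty$. Hence $|\operatorname{Det}v_{i_*}-k|\le2J^{-7}$. By (7.3) and (7.4), the map $v=\varepsilon^{-1/2}v_{i_*}$ has the stated properties. ∎

## 8. Proof of Theorem 3.4

We first combine all scales in one chart, without increasing the dimension of the target indefinitely.

**Lemma 8.1.** *Let $\gamma>1/2$. There is $q_1=q_1(\gamma)$ such that, for every $\varepsilon_1>0$ and every $k\in C_c^\infty(B_1)$ with $\|k\|_{(\gamma)}\le1$, there is $f\in C_c^\infty(B_2,\mathbb R^{q_1})$ with*
$$\|f\|_{C^2}+\|df\cdot df\|_{C^{1,1/4}}\le\varepsilon_1,\qquad\|k-\operatorname{Det}f\|_{(2)}\le C(\gamma,\varepsilon_1).$$

*Proof.* Fix $\kappa\in(0,1/2)$ with $\sigma:=\gamma-1/2-2\kappa>0$. Let
$$\delta=1/100,\qquad\mu_p=\exp((1+\delta)^p),\qquad J_p=2\delta\log\mu_p,\qquad k_p=(\mathsf S_{\mu_{p+1}}-\mathsf S_{\mu_p})k.$$
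By (4.1), $\|k_p\|_\infty\lesssim J_p^{-\gamma}$.

We use the indices $p_0\le p<p_1$. Here $p_0$ is large, depending on $\gamma$ and $\varepsilon_1$, and $p_1$ is so large that $\|k-\mathsf S_{\mu_{p_1}}k\|_{C^1}\le1$. Then $k-\sum k_p$ is bounded in $C^1$, uniformly in $k$.

After a dilation by $\mu_p/2$, Proposition 7.1 gives maps $v_p$ with
$$|D^2v_p|\lesssim J_p^{-\sigma/2},\qquad|D^mv_p|\lesssim\mu_p^{m-2+4\delta}\ \ (m\le3),\qquad|\operatorname{Det}v_p-k_p|\lesssim J_p^{-2}.$$

Choose an integer $R$ with $(1+\delta)^R\ge3/\delta$. We give each residue class of $p$ modulo $R$ its own copy of $\mathbb R^{9q_0+5}$. Within a class we define maps $y_p$ successively, with $\|y_p\|_{C^3}\le\mu_p^2$. The sum $F$ of the earlier maps in the class then satisfies $\|F\|_{C^3}\le\mu_p^\delta$.

Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and let $\phi$ be as in Section 7. Put
$$y_p=\chi\sum_b\phi(\mu_p^{1/2}x-b)\,O_bv_p.$$
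Here $O_b:\mathbb R^{q_0}\to\mathbb R^{9q_0+5}$ are linear isometries, chosen successively. The range of $O_b$ is orthogonal to the ranges for the eight neighbours of $b$, and to the five first and second derivatives of $F$ at $\mu_p^{-1/2}b$.

Then $|D^my_p|\lesssim\mu_p^{m-2+4\delta}$ for $m\le3$. On the support of the $b$-th term,
$$|O_b^TDF|+|O_b^TD^2F|\lesssim\mu_p^{-1/2+\delta}.$$
The terms of $D^2y_p$ in which a cutoff is differentiated are $O(\mu_p^{-1/2+4\delta})$. Hence $\|y_p\|_{C^2}\lesssim J_p^{-\sigma/2}$, and the error
$$E_p:=\operatorname{Det}(F+y_p)-\operatorname{Det}F-\chi^2k_p$$
satisfies $|E_p|\lesssim J_p^{-2}$ and $|\nabla E_p|\lesssim\mu_p^2$.

Likewise, the increment $h_p=d(F+y_p)\cdot d(F+y_p)-dF\cdot dF$ satisfies
$$\|h_p\|_{C^1}\lesssim\mu_p^{-2/5},\qquad\|h_p\|_{C^2}\lesssim\mu_p^{1+5\delta}.$$
By interpolation, $\|h_p\|_{C^{1,1/4}}\lesssim\mu_p^{-1/40}$.

Let $f=\sum y_p$. Since $J_p$ grows geometrically, the first estimate of the lemma holds for $p_0$ large. For the second, write
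$$k-\operatorname{Det}f=\chi^2\Big(k-\sum k_p\Big)-\sum E_p.$$
It remains to note that $\sum_p\min\{J_p^{-2},t\mu_p^2\}\lesssim\omega_2(t)$, as one sees by splitting the sum at $\mu_p=t^{-1/4}$. ∎

**Existence.** Use the charts of Section 4. In the chart centred at $a$, apply Lemma 8.1 to $k_a=\phi_a^2K_g\det g$. Let $f_a$ be the resulting map, extended by zero, and set
$$h_a=df_a\cdot df_a,\qquad g'=g-\sum_ah_a.$$
For $\varepsilon_1$ small, $g/2\le g'\le g$, and $g'$ is uniformly $C^{1,1/4}$ in the charts.

Write $\equiv$ for equality up to functions that are uniformly bounded in $\|\cdot\|_{(2)}$ in the charts. The function
$$\beta(h):=K_{g-h}\frac{\det(g-h)}{\det g}-K_g$$
does not depend on the chart. If $h$ is small in $C^{1,1/4}$, then (4.4) gives $\beta(h)\equiv-\mathcal Lh/\det g$ in every chart. Thus $\beta(\sum h_a)\equiv\sum\beta(h_a)$.

Computing each term in its own chart gives
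$$\beta(h_a)\equiv-\frac{\operatorname{Det}f_a}{\det g}\equiv-\phi_a^2K_g.$$
Summing over $a$, we find $K_{g'}\equiv0$. In other words, $K_{g'}$ is bounded and has modulus of continuity $C\omega_2$.

The metric $g'$ is smooth and complete, and its unit balls have volume bounded below. So $(M,g')\in\mathcal M(2,2)$. Theorem 3.3(i) gives an isometric embedding $u'$ of $g'$ with bounded second fundamental form. Since the Christoffel symbols of $g'$ are bounded, $u'$ has bounded second derivatives in our charts.

Adjoin to $u'$, for each family of charts, the sum of the $f_a$ over that family. The result is a smooth isometric embedding of $g$ with bounded second fundamental form, into a space whose dimension depends only on $\gamma$.

**Sharpness.** Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. In the next lemma all integrals are averages over a period.

**Lemma 8.2.** *There are $k_N\in C^\infty(\mathbb T^2)$, $N\ge3$, of mean zero and with $\|k_N\|_{(1/2)}\lesssim1$, such that the following holds. If $u\in C^2(\mathbb T\times[-\pi,\pi],\mathbb R^q)$ and $\operatorname{Det}u=k_N$, then*
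$$\|D^2u\|_\infty^4\gtrsim\log\log N,$$
*with a constant independent of $q$.*

*Proof.* Let $M_1=1$ and $M_{i+1}=Ai^4M_i$, where $A$ is a large integer. Choose $b,\zeta\in C^\infty(\mathbb T)$ such that $b$ is supported in $[-1,1]$ with $\int b^2=1$, and $0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$, $\int\zeta\le1/2$. Put
$$s_i(y)=\prod_{j\le i}b(M_jy),\qquad\zeta_i(y)=\prod_{j\le i}\zeta(M_jy),\qquad\epsilon_i=(i\log i)^{-1/2},$$
$$k_N(x,y)=\sum_{i=2}^N\epsilon_i\cos(M_ix)\,\big(\zeta_i(y)-\zeta_{i+1}(y)\big).$$

Since the $\zeta_i$ decrease, the terms with $i\ge j$ have sum at most $\epsilon_j$ in absolute value. The sum of the other terms has gradient $O(M_j)$. For $t<1$, take the largest $j$ with $M_j\le t^{-1/2}$. Since $\log M_{j+1}\lesssim j\log(j+1)$, this gives $\|k_N\|_{(1/2)}\lesssim1$.

For a fixed periodic $\beta$, periodic $F\in C^1$ and a positive integer $M$, integration by parts gives
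$$\Big|\int F(y)\beta(My)-\int F\int\beta\Big|\lesssim M^{-1}\int|F'|.\tag{8.1}$$
For $A$ large, induction using (8.1) yields $\frac12\le\int s_i^2\le2$ and $\|s_i'\|_{L^2}\lesssim M_i$.

Let $\psi_i=\cos(M_ix)s_i(y)^2$, which is supported in $|y|\le1$. Since $\zeta_i=1$ on the support of $s_i$, (8.1) gives
$$\int\psi_ik_N\gtrsim\epsilon_i,\qquad2\le i\le N.\tag{8.2}$$

Now let $\Lambda=\|D^2u\|_\infty$ and $\Phi=(u_x,u_y)$. Then $\operatorname{Det}u=\mathcal J(\Phi,\Phi)$, where $\mathcal J$ is a symmetric bilinear sum of Jacobians. Integration by parts gives
$$\Big|\int\psi_i\,\mathcal J(\Phi_1,\Phi_2)\Big|\lesssim\int|\nabla\psi_i||\Phi_1||\nabla\Phi_2|.$$

Split $\Phi=\Phi^<+\Phi^>$, where $\Phi^<$ contains the $x$-frequencies $|m|<M_i/2$. The term $\mathcal J(\Phi^<,\Phi^<)$ is orthogonal to $\psi_i$. Thus
$$\int\psi_ik_N=\int\psi_i\,\mathcal J(\Phi^>,\Phi+\Phi^<).$$
We have $|\nabla\psi_i|\le(M_i|s_i|+2|s_i'|)|s_i|$. On each horizontal circle, $\nabla(\Phi+\Phi^<)$ has $L^2$ norm $O(\Lambda)$. By (8.2) and the Cauchy–Schwarz inequality,
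$$\epsilon_i^2\lesssim\Lambda^2M_i^2\int s_i^2|\Phi^>|^2\lesssim\Lambda^2\int s_i^2E_i+\Lambda^4i^{-2},\tag{8.3}$$
where
$$E_i(y):=\sum_{M_i/2\le|m|<iM_i}m^2|\hat\Phi_m(y)|^2.$$

These frequency bands are disjoint, so $\sum_iE_i(y)\lesssim\Lambda^2$. Also $|E_i'|\lesssim iM_i\Lambda^2$. Applying (8.1) to $F=E_is_j^2$ for $i\le j<N$, we get
$$\Big|\int E_i\,(s_N^2-s_i^2)\Big|\lesssim\Lambda^2\sum_{j\ge i}\frac{iM_i+M_j}{M_{j+1}}\lesssim\Lambda^2i^{-3}.$$
We may therefore replace $s_i$ by $s_N$ on the right of (8.3) and sum over $i$. This gives $\sum_{i=2}^N(i\log i)^{-1}\lesssim\Lambda^4$. ∎

Let $\rho_N$ be the solution of $\Delta\rho_N=-2k_N$ on $\mathbb T^2$ with mean zero. These functions are uniformly bounded in $C^{1,1/2}$. Let $\chi\in C_c^\infty(-2\pi,2\pi)$ equal $1$ on $[-\pi,\pi]$. On the cylinder $\mathbb T\times\mathbb R$ put
$$g=\rho\,(dx^2+dy^2),\qquad\rho=1+c\sum_{N\ge3}\chi(y-6\pi N)\rho_N(x,y),$$
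with $c>0$ small.

The metric $g$ is smooth and uniformly equivalent to the flat one. Its curvature
$$K_g=-\frac{\Delta\rho}{2\rho^2}+\frac{|\nabla\rho|^2}{2\rho^3}$$
satisfies $\|K_g\|_{(1/2)}<\infty$. Hence the cylinder belongs to $\mathcal M(2,1/2)$.

Suppose that $u$ is a $C^2$ isometric immersion with bounded mean curvature. Then $D^2u$ is bounded, by (4.3) and the bound on the Christoffel symbols. But (4.4) gives $\operatorname{Det}u=ck_N$ on $|y-6\pi N|\le\pi$, for every $N$. This contradicts Lemma 8.2.

For $n\ge3$, take the product with $\mathbb R^{n-2}$. By (4.3), an immersion of the product with bounded mean curvature has bounded second fundamental form. So does its restriction to a totally geodesic copy of the cylinder, which we have just excluded. ∎

## Appendix A. Günther's lemma in a Besov space

The following is the argument of [10], carried out in $B^2$ instead of $C^{2,\alpha}$.

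**Lemma A.1.** *There are $m,c,C$, depending only on $n$, with the following property. For every smooth, compactly supported symmetric tensor $h$ with $\|h\|_{B^2}\le c$, there is a smooth $U:\mathbb R^n\to\mathbb R^m$ with $dU\cdot dU=\mathrm{Id}+h$ and $\|U\|_{C^2}\le C$.*

*Proof.* Let $F$ be a multiple of $(\cos\zeta\cdot x,\sin\zeta\cdot x)_\zeta$, where $\zeta$ runs over the vectors $e_i$ and $e_i\pm e_j$, $i<j$. We normalize so that $dF\cdot dF=\mathrm{Id}$. The map $F$ is periodic, and its first and second derivatives are linearly independent at every point.

Put $\mathcal G=(1-\Delta)^{-1}$ and
$$R_{ij}(w,w')=\Delta w\cdot\partial_{ij}w'-\sum_l\partial_{il}w\cdot\partial_{jl}w'.$$
A direct computation shows that $U=F+w$ solves the problem if
$$\partial_jF\cdot w=\mathcal G(\Delta w\cdot\partial_jw),\qquad2\partial_{ij}F\cdot w=\mathcal G\big(\partial_iw\cdot\partial_jw+2R_{ij}(w,w)\big)-h_{ij}.$$
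A smooth periodic right inverse of the matrix on the left turns this system into a fixed point equation. It is a contraction in a small ball of $B^2$, provided that the bilinear terms inside $\mathcal G$ map $B^2\times B^2$ to $B^0$.

Only $R_{ij}$ requires an argument. Let $w_p=\Delta_pw$ and $w'_s=\Delta_sw'$. We claim that
$$\|R_{ij}(w_p,w_s')\|_{B^0}\lesssim4^{p+s}\|w_p\|_\infty\|w_s'\|_\infty.$$
If $|p-s|>3$, this follows from Bernstein's inequality, because the spectrum lies in one annulus. Otherwise we use the identity
$$R_{ij}(w,w')=\sum_l\big(\partial_l(\partial_lw\cdot\partial_{ij}w')-\partial_i(\partial_lw\cdot\partial_{jl}w')\big).$$
It gains a factor $2^{t-p}$ in the block $\Delta_t$, and these factors are summable over $t\le p+C$. The claim follows, and we sum over $p$ and $s$.

Finally, the translates of $w$ solve the equation with translated coefficients and data, which depend smoothly on the translation. By the implicit function theorem, $a\mapsto w(\cdot+a)$ is smooth with values in $B^2$. Hence $w$ is smooth. ∎

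## Appendix B. A multiplier estimate

**Lemma B.1.** *Let $m$ be a smooth function of the polar angle $\vartheta$ in $\mathbb R^2$, with $\|m\|_\infty+\|m'\|_{L^1}\le1$ and $\|m''\|_\infty\le J^{C_0}$. If $f$ has spectrum in $\{\lambda\le|\xi|\le J^{C_0}\lambda\}$, then*
$$\|m(D)f\|_\infty\le C(C_0)(\log J)^2\|f\|_\infty.$$

*Proof.* The spectrum is covered by $O(\log J)$ dyadic annuli. So it suffices to show that $m(\vartheta)\beta(|\xi|)$ has a kernel of $L^1$ norm $O(\log J)$, for a fixed $\beta\in C_c^\infty(0,\infty)$.

Let $\varphi\in C_c^\infty(-\frac12,\frac12)$ be even with integral $1$, and put $\varphi_l=2^l\varphi(2^l\cdot)$. Then $\varphi_l-\varphi_{l-1}=2^l\psi''(2^l\cdot)$ for a fixed $\psi\in C_c^\infty$. Hence
$$m*(\varphi_l-\varphi_{l-1})=m'*\psi'(2^l\cdot)=2^{-l}\,m''*\psi(2^l\cdot).$$

After a rotation and a dilation in one variable, the functions $\psi(2^l(\vartheta-\vartheta_0))\beta(|\xi|)$ form a bounded family in $C_c^\infty$. The same holds with $\psi'$ in place of $\psi$. Their kernels are therefore uniformly bounded in $L^1$.

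Writing $m=m*\varphi_0+\sum_{l\ge1}m*(\varphi_l-\varphi_{l-1})$, we bound the norm of the kernel by
$$C+C\sum_{l\ge1}\min\{1,2^{-l}J^{C_0}\}\lesssim\log J.\qquad∎$$

## References

[1] J. Abernethy, E. Hazan, A. Rakhlin, *Competing in the dark: an efficient algorithm for bandit linear optimization*, Proceedings of COLT 2008.

[2] M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

[3] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[4] P. Baldi, E. Haus, *Size of data in implicit function problems and singular perturbations for nonlinear Schrödinger systems*, arXiv preprint, 2019.

[5] D. Burago, B. Kleiner, *Separated nets in Euclidean space and Jacobians of biLipschitz maps*, Geom. Funct. Anal. 8 (1998).

[6] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

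[7] H. Cheng, *Bounded curvature manifolds without Euclidean isometric immersions of bounded mean curvature*, arXiv:2609.19168.

[8] H. Cheng, *A counterexample to Yau's bounded-mean-curvature embedding question*, arXiv:2610.00153.

[9] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[10] M. Günther, *On the perturbation problem associated to isometric embeddings of Riemannian manifolds*, Ann. Global Anal. Geom. 7 (1989).

[11] L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976).

[12] H. Jacobowitz, *Implicit function theorems and isometric embeddings*, Ann. of Math. 95 (1972).

[13] C. T. McMullen, *Lipschitz maps and nets in Euclidean space*, Geom. Funct. Anal. 8 (1998).

[14] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954).

[15] J. Nash, *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956).

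[16] A. Petrunin, *Tubed embeddings*, arXiv:2402.16195.

[17] J. Takáč, *Failure of Lang's Flat Chain Conjecture and non-regularity of the prescribed Jacobian equation*, arXiv:2506.13718.

[18] T. Tao, *Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion*, Rev. Mat. Iberoam. 37 (2021).

[19] A. Uchiyama, *A constructive proof of the Fefferman–Stein decomposition of $BMO(\mathbb R^n)$*, Acta Math. 148 (1982).

[20] S.-T. Yau, *Problem section*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982.
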